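# Absence of cosmological islands and location of the black hole island in Schwarzschild–de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the island rule in Schwarzschild–de Sitter spacetime, with backreaction and without membranes between the two horizons. The model is spherically reduced gravity coupled to a two-dimensional CFT of central charge $Q$. We prove three statements for every CFT, smooth state and radiation region, with no expansion in the backreaction. First, no light ray bounding the causal domain of an island can reach de Sitter infinity. Second, an island whose causal diamond lies beyond the Nariai radius holds no more entropy than a vacuum interval of length of order $\sqrt{QG_N/m}$, where $m$ is the minimum of $\Lambda r^2-1$ on the diamond. Third, an island boundary of area larger than $4\pi/\Lambda$ is a strict local maximum of the generalized entropy on every spacelike slice. The cosmological island proposed by Yadav and Joshi therefore does not exist. The black hole island does exist, and we locate it to first order in the backreaction for any ratio of the horizon temperatures. It lies inside the event horizon precisely when $\kappa_H\tanh(\kappa_Ct_{\rm scr}/4)>\kappa_C$, and it crosses the horizon close to the Nariai limit.

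**Keywords:** SdS spacetime, cosmological islands, quantum null energy condition, Page curve, scrambling time

## 1 INTRODUCTION

Black holes radiate thermally, and the entropy of the radiation computed by Hawking keeps growing [1]. Unitarity requires it instead to follow the Page curve and to stay below the entropy of the black hole [2]. The conflict between these statements is the information paradox.

With a positive cosmological constant $\Lambda$, the problem involves two horizons. A Schwarzschild–de Sitter (SdS) black hole is surrounded by a cosmological horizon, which radiates at a lower temperature and has its own entropy [3]. One can ask whether each horizon has a Page curve.

For black holes, the Page curve follows from quantum extremal surfaces and the island rule [4]. Yadav and Joshi [5] applied this rule to SdS after isolating each horizon with thermal opaque membranes. They reported an island inside each horizon, with Page curves saturating at twice the corresponding horizon entropy, and they left the problem without membranes open. Goswami and Narayan [6] treated small black holes in a frozen de Sitter background. Easson [7] studied evaporation with both temperatures and estimated the Page transition without solving for the extremal surface.

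The cosmological island has remained disputed. Sybesma [8] found one that moves backwards in time. Shaghoulian [9] pointed out that the cosmological horizon is a minimax surface and that using it conflicts with entanglement wedge nesting. Negative results are known for particular states in JT gravity or on fixed backgrounds [10], and in the model of [11] information is recovered only at the price of a singularity. Hartman, Jiang and Shaghoulian [12] gave necessary conditions for islands and checked them in specific cosmologies. The general singularity theorems of [13] also constrain islands, but they assume the generalized second law or a quantum Bousso bound.

Our aim is to settle the question for all states of the model used in [5], with its backreaction included. Theorems 1–3 do this using only the field equations and established inequalities of quantum field theory. The central one is Theorem 2, an entropy bound showing that two of the necessary conditions of [12] are incompatible beyond the Nariai radius. We then find the black hole island without membranes and determine on which side of the horizon it lies.

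Section 2 sets up the model. Section 3.1 proves the results on the cosmological patch, and Section 3.2 treats the black hole patch. Section 4 gives the Page curve of the whole spacetime, and Section 5 concludes. We use signature $(-,+,+,+)$ and set $c=\hbar=k_B=1$. Subscripts $U,V$ on scalar functions denote derivatives.

## 2 BASIC SETUP

The SdS metric is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2G_NM}{r}-\frac{\Lambda r^2}{3}.\tag{1}$$

Its horizons satisfy $r_H<r_N<r_C$, where $r_N=\Lambda^{-1/2}$ is the Nariai radius. They have surface gravities $\kappa_{H,C}$ and entropies $S_{H,C}=\pi r_{H,C}^2/G_N$. In terms of $x=r_H/r_C$ and $S_{\rm dS}=3\pi/(G_N\Lambda)$,

$$\tau\equiv\frac{\kappa_C}{\kappa_H}=\frac{x(2+x)}{1+2x}<1,\qquad S_H=\frac{S_{\rm dS}\,x^2}{1+x+x^2}.\tag{2}$$

***Removing the membranes:*** Let $dr_*=dr/f$, $u=t-r_*$ and $v=t+r_*$. Taking one Kruskal coordinate from each horizon gives the radial metric

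$$ds^2=-\frac{f\,dU_H\,dV_C}{\kappa_H\kappa_CU_HV_C},\qquad U_H=-e^{-\kappa_Hu},\quad V_C=-e^{-\kappa_Cv}.\tag{3}$$

This is regular on both future horizons. Distinct horizons are distinct null lines, so the late-time charts of different static patches can be joined into global null coordinates.

In the vacuum of these coordinates, outgoing modes have the black hole temperature and ingoing modes have the cosmological one [14]. We use this state for explicit calculations, but not for the theorems. The equilibrium black hole state of [5] corresponds to setting $\tau=1$ in (3).

***Backreaction:*** Consider any spherical metric $ds^2=-e^{2\rho}dU\,dV+r^2d\Omega^2$. As in [5], the matter is a CFT of central charge $Q$ on the radial plane. Its stress tensor obeys

$$T_{UU}=\frac{Q}{12\pi}\left[\mathcal T(U)+\rho_{UU}-\rho_U^2\right],\qquad T^a{}_a=-\frac{Q}{12\pi}\Box\rho,\tag{4}$$

where $\Box=-4e^{-2\rho}\partial_U\partial_V$ and $Q\mathcal T/12\pi$ is the flux in the flat metric $-dU\,dV$. Here and below, every equation has a counterpart with $U\leftrightarrow V$. The radial Einstein equations, with source $T_{ab}/4\pi r^2$, are

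$$r\,(r_{UU}-2\rho_Ur_U)=-G_NT_{UU},\qquad \Box r^2=2(1-\Lambda r^2)+2G_NT^a{}_a.\tag{5}$$

We work in the region $r^2>\alpha$ and define

$$\alpha=\frac{QG_N}{12\pi},\qquad w=\frac{r^2}{2\alpha},\qquad\hat\rho=\rho+w,\qquad dW=\sqrt{1-\alpha/r^2}\;dw.\tag{6}$$

Similar redefinitions are familiar from the CGHS model [15]. Substituting (4) into (5) gives, without approximation,

$$\hat\rho_{UU}-\hat\rho_U^2=-W_U^2-\mathcal T,\tag{7}$$

$$\hat\rho_{UV}=\frac{e^{2\rho}}{4\alpha}\,(\Lambda r^2-1).\tag{8}$$

***Island rule:*** The entropy of a fixed radiation region $\mathcal R$ is the smallest extremum, over islands $\mathcal I$, of

$$S_{\rm gen}=\sum_{\partial\mathcal I}\frac{\pi r^2}{G_N}+S_{\rm matter}(\mathcal R\cup\mathcal I).\tag{9}$$

We adopt the standard maximin requirement that the selected surface minimize $S_{\rm gen}$ on some Cauchy slice [16].

Let $Qs/6$ be the matter entropy in the flat metric $-dU\,dV$. For one interval in the vacuum of $(U,V)$, we have $s=\log(|\Delta U\Delta V|/\epsilon^2)$, with $\epsilon$ the cutoff. In the curved metric, each endpoint adds $Q\rho/6$ [15]. The area term equals $Qw/6$, so as a function of one endpoint

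$$\frac6Q\,S_{\rm gen}=s+\hat\rho+\text{const}.\tag{10}$$

***Energy inequalities:*** We call a state smooth if it has locally finite energy and twice differentiable entropies. Under displacements of one endpoint, such states obey

$$s_{UU}+s_U^2\le\mathcal T,\qquad s_{UV}\ge0.\tag{11}$$

The first is the conformal form of the quantum null energy condition [17]. The second is the mixed component of the quantum dominant energy condition [18,19].

Both follow from Wall's variational formula [18], proved in [20]. For a Rindler wedge, the relative entropy to the vacuum decreases under an inward null translation. The rate of decrease is $2\pi$ times the infimum of the null momentum over all states that agree with the given state on the wedge.

To apply the formula, map the other endpoint of the interval to infinity. Any further intervals form a tensor factor on which the translation acts trivially. The infimum can only increase when the wedge is enlarged. Enlarging it along $U$ gives $s_{UU}\le\mathcal T$, and enlarging it along $V$ gives $s_{UV}\ge0$. Finally, $s_{UU}+s_U^2-\mathcal T$ is covariant under reparametrizations of $U$, and $U$ can be chosen so that $s_U=0$ at a given point. This supplies the term $s_U^2$.

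***Focusing:*** Move an endpoint along a null ray with affine parameter $\lambda$, so that $d\lambda=e^{2\rho}dU$. Define

$$\Psi=e^{s+\hat\rho}\propto e^{6S_{\rm gen}/Q},\qquad d\mu=e^{2\hat\rho}dU=e^{2w}d\lambda,$$

and let a dot denote $d/d\mu$. Then

$$e^{4\hat\rho}\,\ddot\Psi=\Psi_{UU}-2\hat\rho_U\Psi_U=\left(s_{UU}+s_U^2+\hat\rho_{UU}-\hat\rho_U^2\right)\Psi.$$

The state-dependent flux $\mathcal T$ cancels between (7) and (11), leaving

$$\ddot\Psi\le-\dot W^2\,\Psi.\tag{12}$$

In particular, (12) implies restricted quantum focusing. That consequence has been derived from the same energy condition in JT gravity [21,22] and discussed for spherical reduction in [23]. We will also need the size of the right-hand side.

## 3 ISLANDS IN SCHWARZSCHILD–DE SITTER SPACETIME

### 3.1 Information paradox in the cosmological patch

#### 3.1.1 No cosmological island phase

Place observers $b_\pm$ at radius $b$ and time $t$ in the two static patches adjoining a cosmological region. Let $\mathcal R$ be the complement of the interval between them.

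In the state of Section 2, their separations in the global null coordinates tend to constants. By (3), $\rho(b_\pm)=\frac12(\kappa_H+\kappa_C)t+\text{const}$. At late times, therefore,

$$\frac{dS_{\rm matter}(\mathcal R)}{dt}=\frac Q6(\kappa_H+\kappa_C).\tag{13}$$

With membranes the rate is $Q\kappa_C/3$. The proposal of [5] is that an island straddling the cosmological horizon stops this growth at $2S_C$.

#### 3.1.2 Cosmological island phase

We now allow any smooth state and any solution of (7) and (8).

An interval $I=[a_-,a_+]$ has four *edges*. These are the future and past light rays that leave its endpoints in the inward direction and bound its causal domain. An edge ends when it meets the ray from the other endpoint, at a *tip*, or when it leaves the spacetime.

Call $I$ *normal* if the generalized entropy of $I$ alone has nonpositive derivative along each edge at its starting point. Every component $I$ of an extremal island is normal [12]. To see this, let $B$ be the rest of $\mathcal R\cup\mathcal I$. The mutual information between $I$ and $B$ cannot increase when $I$ shrinks. Hence the derivative of $S_{\rm gen}(I)$ is at most that of $S_{\rm gen}(I\cup B)$, which is zero.

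The first two theorems use only normality, so they are independent of $\mathcal R$.

***Theorem 1 (light rays).*** *Along an edge of a normal interval, with $\mu\in[0,\mu_*)$,*

$$\big(W(\mu)-W(0)\big)^2\le\frac{\mu}{\mu_*-\mu}.\tag{14}$$

*Consequently $r$ is constant along any edge of infinite affine length, and no edge reaches de Sitter infinity. If $r$ is nondecreasing along an edge, then $W$ has grown by at most $1$ at its affine midpoint.*

*Proof.* By (12), $\Psi$ is concave. Normality gives $\dot\Psi(0)\le0$, so $\Psi$ is nonincreasing. Integrating (12) then gives

$$\dot\Psi(\mu)\le-\Psi(\mu)\int_0^\mu\dot W^2\,d\mu'.$$

A concave function lies below its tangents, and $\Psi$ stays positive up to $\mu_*$. Hence $(\mu_*-\mu)|\dot\Psi(\mu)|\le\Psi(\mu)$, and so

$$(\mu_*-\mu)\int_0^\mu\dot W^2\,d\mu'\le1.$$

The Cauchy–Schwarz inequality now gives (14).

Since $d\mu\ge d\lambda$, infinite affine length implies $\mu_*=\infty$, and then $W$ is constant. A ray reaching de Sitter infinity has infinite affine length and $r\to\infty$, so it is excluded. If $r$ is nondecreasing, so is the weight $e^{2w}$, and $\mu\le\mu_*-\mu$ at the affine midpoint. ∎

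It remains to consider intervals whose edges meet.

***Theorem 2 (entropy bound).*** *Assume $\alpha\Lambda\le1/10$. Let $I$ be a normal interval whose closed causal diamond lies in the smooth spacetime and satisfies $\Lambda r^2-1\ge m>0$. Then*

$$S_{\rm matter}(I)\le\frac Q3\log\frac{\ell}{\epsilon},\qquad\ell^2\le\frac{16e^6\alpha}{m}<\frac{172\,QG_N}{m},\tag{15}$$

*where $\ell$ is the length defined in (16).*

*Proof. Step 1: coordinates with no flux.* Extend $I$ slightly beyond one endpoint and move the other endpoint along an edge. By (11), $\chi=e^s$ is positive on the closed edge of $I$ and obeys $\chi_{UU}\le\mathcal T\chi$. By Sturm comparison, the solution of $\psi_{UU}=\mathcal T\psi$ with the same initial data satisfies $\psi\ge\chi>0$.

By (4), $\mathcal T$ vanishes in the new coordinate $\int dU/\psi^2$. Do the same for $V$. Then rescale so that the diamond is $[0,1]^2$, with $a_+=(0,1)$ and $a_-=(1,0)$. Define

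$$\ell^2=e^{\rho(a_+)+\rho(a_-)}.\tag{16}$$

The vacuum of these coordinates has entropy $\frac Q3\log(\ell/\epsilon)$ on $I$. Its modular Hamiltonian is an integral of the flat-space stress tensor, which vanishes in our state as well. Positivity of relative entropy therefore gives the first inequality in (15).

*Step 2: convexity.* The remaining Möbius maps of $U$ and $V$ shift $\hat\rho(0,1)-\hat\rho(1,0)$ and $\hat\rho(1,1)-\hat\rho(0,0)$ independently, without changing $\ell$. Use them to set both differences to zero. Let $\hat\rho_0=\hat\rho(a_\pm)$ and $y=e^{\hat\rho_0-\hat\rho}$.

By (8), $\hat\rho_{UV}>0$. Integrating over the square shows that $y\le1$ at both tips. Equation (7) now reads

$$y_{UU}=W_U^2\,y,\qquad y_{VV}=W_V^2\,y.\tag{17}$$

Thus $y$ is convex in each variable and at most $1$ at the four corners. It follows that $y\le1$ everywhere.

*Step 3: the central null chord.* On the edge $V=1$, the function $e^s$ is positive and concave for $0\le U<1$. Hence $s_U\ge-1$ at $a_+$. Normality means $s_U+\hat\rho_U\le0$ there, so $y_U\ge-1$ at $a_+$.

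By convexity, $y_U\ge-1$ and $y\ge1-U$ along this edge. Therefore $\hat\rho_U=-y_U/y\le1/(1-U)$ on $V=1$. The same argument starting from $a_-$ gives $\hat\rho_U\ge-1/U$ on $V=0$.

Since $\hat\rho_{UV}>0$, both bounds hold throughout the square. The other two edges give the corresponding bounds in $V$:

$$-\frac1U\le\hat\rho_U\le\frac1{1-U},\qquad-\frac1V\le\hat\rho_V\le\frac1{1-V}.\tag{18}$$

Integrating (8) along the chord $U=\frac12$ then yields

$$\frac{m}{4\alpha}\int_0^1e^{2\rho(1/2,V)}\,dV\le\hat\rho_U(\tfrac12,1)-\hat\rho_U(\tfrac12,0)\le4.\tag{19}$$

*Step 4: the area along the chord.* Suppose that $y''=W'^2y$ on an interval $0\le p\le1$, with $0<y\le1$ and $y'(0)\ge-y(0)$. Convexity gives

$$y(p)\ge y(0)(1-p),\qquad y'(\tfrac12)\le2\big(y(1)-y(\tfrac12)\big)\le2-y(0).$$

Hence $\int_0^{1/2}W'^2y\,dp=y'(\frac12)-y'(0)\le2$ and $\int_0^{1/2}dp/y\le(\log2)/y(0)$. By Cauchy–Schwarz,

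$$|W(p)-W(0)|^2\le\frac{2\log2}{y(0)}\qquad\text{for }p\le\tfrac12.\tag{20}$$

Apply (20) first along $V=1$, starting at $a_+$, where $y=1$. Apply it again along the chord with $p=1-V$, starting at $(\frac12,1)$, where $y\ge\frac12$. In both cases (18) supplies the condition on $y'(0)$. On the upper half of the chord we obtain

$$|W-W(a_+)|\le\sqrt{2\log2}+\sqrt{4\log2}<2.843.$$

Since $dW/dw\ge\sqrt{1-\alpha\Lambda}\ge\sqrt{0.9}$, this implies $w\le w(a_+)+3$ there. In the same way, $w\le w(a_-)+3$ on the lower half.

Using $\rho=\hat\rho-w\ge\hat\rho_0-w$, we find

$$\int_0^1e^{2\rho(1/2,V)}\,dV\ge\tfrac12e^{2\hat\rho_0-6}\left(e^{-2w(a_+)}+e^{-2w(a_-)}\right)\ge e^{-6}\ell^2.$$

Combining this with (19) proves (15). ∎

The dependence on $\alpha/m$ is optimal. Near the cosmological bifurcation surface, in the vacuum and in locally inertial coordinates, $\hat\rho\simeq\text{const}+mUV/4\alpha$. A symmetric interval of length $\ell$ is then extremal when $m\ell/8\alpha=1/\ell$, that is, when $\ell^2=8\alpha/m$.

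The next theorem excludes even these microscopic intervals.

***Theorem 3 (Nariai bound).*** *At any endpoint of an extremal island, and for every unit spacelike radial vector $n$,*

$$n^an^b\nabla_a\nabla_bS_{\rm gen}\le\frac{\pi}{G_N}\,(1-\Lambda r^2).\tag{21}$$

*An endpoint of area larger than $4\pi/\Lambda$ is therefore a strict local maximum of $S_{\rm gen}$ on every spacelike slice through it.*

*Proof.* Let $\Sigma=s+\hat\rho$, where $s$ now refers to $\mathcal R\cup\mathcal I$. At an extremum, the Hessian consists of ordinary second derivatives. Equation (12) gives $\Sigma_{UU}\le0$ and $\Sigma_{VV}\le0$, and (11) gives $\Sigma_{UV}\ge\hat\rho_{UV}$. Since $n^Un^V=-e^{-2\rho}$, equation (8) yields

$$n^an^b\,\Sigma_{ab}\le-2e^{-2\rho}\hat\rho_{UV}=\frac{1-\Lambda r^2}{2\alpha}.$$

Multiplying by $Q/6$ gives (21). ∎

This extends the classical area bound of [24], and the observation of [9], to arbitrary smooth quantum states. The anomaly cancels between the area and the matter entropy, so the threshold $4\pi/\Lambda$ receives no correction.

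Additional classical matter obeying the dominant energy condition turns (7) into "$\le$" and (8) into "$\ge$". All three proofs use only these directions. The theorems therefore also hold in the presence of a Maxwell field or of the observers' apparatus.

#### 3.1.3 Absence of a Page-like curve

Call an interval *cosmological* if its causal domain lies in a region $\Lambda r^2\ge1+m$, with $m>0$, and each edge ends at a tip or at de Sitter infinity. Suppose such an interval is a component of an extremal island.

- By Theorem 1, all four edges end at tips.
- By Theorem 2, its entropy is at most $\frac Q6\log(172\,QG_N/m\epsilon^2)$. An island must instead hold an entropy of the order of its area term [12], which here exceeds $2\pi r_N^2/G_N$.
- By Theorem 3, it fails the maximin requirement at both endpoints.

**No cosmological interval is part of an admissible island, for any smooth state, radiation region or time.** Membranes outside its causal domain do not enter the argument.

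In SdS with $b>r_N$, every interval between the observers is cosmological. For $b\le r_N$, a diamond may also reach well into a static patch, and we treat this case on the background (1).

There $r$ is an increasing function of the product of the cosmological Kruskal coordinates. Its minimum on such a diamond is therefore attained at an endpoint. Along both edges from that endpoint, $r$ increases linearly in $\lambda$, and Theorem 1 limits the total increase to about $2\alpha/r$. The interval then has proper length of order $\alpha/(r\sqrt f)$ at most, so it too is microscopic.

The island of [5] has endpoints at fixed radius with $t_a=t_b$. Its future edges reach infinity after a time of order $\kappa_C^{-1}\log S_C$, in contradiction with Theorem 1.

The discrepancy arises in the extremization. Differentiating the generalized entropy of [5] produces a term proportional to $(r_C-a)^{-1/2}$, rather than the simple pole used there. This term has the same sign as the derivative of the area, so the two cannot balance.

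### 3.2 Information paradox in the black hole patch

#### 3.2.1 No island phase

Now place $b_\pm$ on the two sides of the black hole, and let $\mathcal R$ be everything beyond them. The derivation of (13) applies unchanged, so the entropy grows at the rate $\frac Q6(\kappa_H+\kappa_C)$.

#### 3.2.2 Island phase

For $\mathcal I=[a_-,a_+]$, purity equates the matter entropy with that of $[b_-,a_-]\cup[a_+,b_+]$. At late times these intervals shrink to distinct points in the global null coordinates, so their mutual information vanishes. Each island endpoint $(U_H,V_C)$ then extremizes

$$\Sigma=\hat\rho+\log(U_H-U_b)+\log(V_b-V_C),\tag{22}$$

where $(U_b,V_b)$ is the position of the neighbouring observer. Since $\hat\rho$ contains $r^2/2\alpha$, we need $r$ to first order in the backreaction.

On the event horizon $U_H=0$, define $\sigma=\partial_v\hat\rho-\kappa_C$ and $\tilde\kappa=2\partial_v\rho-\kappa_C$. The $V$ version of (7), with zero flux, becomes exactly

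$$\partial_v\sigma-\tilde\kappa\sigma=-\tfrac14(\tilde\kappa-\kappa_C)^2+\frac{\alpha}{r^2}(\partial_vw)^2,\qquad\partial_vw=\sigma-\tfrac12(\tilde\kappa-\kappa_C).\tag{23}$$

At leading order $\tilde\kappa=\kappa_H$. The solution that does not grow as $e^{\kappa_Hv}$ is

$$\sigma=\frac{\kappa_H}{4}(1-\tau)^2,\qquad\frac{dS_H}{dv}=\frac Q6\,\partial_vw=-\frac{Q\kappa_H}{24}(1-\tau^2).\tag{24}$$

The second relation reproduces the known mass loss $\dot M=-Q(\kappa_H^2-\kappa_C^2)/48\pi$ [7]. The neglected term in (23) is itself quadratic in $\tilde\kappa-\kappa_C$, so it remains small near the Nariai limit.

Slightly off the horizon, $r=r_H(v)-D\,U_He^{\kappa_Hv}$, where $D=\lim_{r\to r_H}(r-r_H)e^{-2\kappa_Hr_*}$. Introduce

$$\xi=1-\frac{U_H}{U_b},\qquad z=e^{-\kappa_H(v_b-v)},\qquad\eta=\frac{\alpha}{r_HD}\,e^{-2\kappa_Hr_*(b)}.$$

We assume $\eta\ll1$ and $\alpha\log(1/\eta)\ll\kappa_Hr_H^3$. The geometry then changes little between $v$ and $v_b$, and the linearization in $r-r_H$ is valid. Up to a constant, (22) becomes

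$$\Sigma=-\frac{(\xi-1)z}{\eta}+\log\xi+\frac{(1-\tau)^2}{4}\log z+\log(1-z^\tau).\tag{25}$$

Extremizing gives

$$\xi=\frac\eta z,\qquad\frac{z}{h(z)}=\eta,\qquad h(z)=1-\frac{(1-\tau)^2}{4}+\frac{\tau}{z^{-\tau}-1}.\tag{26}$$

For $0<\tau\le1$ and $z\le e^{-2}$, we have $\frac34\le h\le\frac32$ and

$$zh'=\frac{\tau^2}{4\sinh^2\left(\frac\tau2\log z\right)}\le\frac1{(\log z)^2}\le\frac14.$$

Hence $z/h$ increases strictly from zero to at least $\frac23e^{-2}$. For $\eta<0.09$, equation (26) has exactly one solution in this range.

Along the spacelike curve $\xi z=\eta$, the derivative $z\,d\Sigma/dz=z/\eta-h$ changes from negative to positive at the solution. The solution is therefore a spatial minimum, as maximin requires. Its radius is

$$r_a=r_H(v_a)-\frac{QG_N}{12\pi r_H}\left[\frac{(1-\tau)^2}{4}-\frac{\tau}{z^{-\tau}-1}\right].\tag{27}$$

***Scrambling time:*** The island endpoint lags behind the observer by $v_b-v_a=t_{\rm scr}-\kappa_H^{-1}\log h$, where

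$$t_{\rm scr}=\kappa_H^{-1}\log(1/\eta).$$

For generic masses, $t_{\rm scr}\simeq\kappa_H^{-1}\log(S_H/Q)$.

***Inside or outside the horizon:*** The endpoint is inside the event horizon when $\xi>1$, that is, when $z<\eta$. Because $z/h$ is increasing, this is equivalent to $h(\eta)<1$. Solving this inequality gives

$$\eta^\tau<\left(\frac{1-\tau}{1+\tau}\right)^2\quad\Longleftrightarrow\quad\kappa_H\tanh\frac{\kappa_Ct_{\rm scr}}{4}>\kappa_C.\tag{28}$$

In equilibrium, $\tau=1$, the endpoint lies outside by $\alpha\eta/r_H=O(G_N^2)$. This agrees with [6,21] and corrects [5]. Without membranes, at fixed $\tau<1$ and $\eta\to0$, it lies inside by $QG_N(1-\tau)^2/(48\pi r_H)$.

As $\tau\to0$, condition (28) becomes $\kappa_Ht_{\rm scr}>4$. This is consistent with the dependence on the observer's position found in the Unruh state [25]. A similar crossing occurs for a JT black hole coupled to a thermal bath [26].

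Near the Nariai limit, write $r_{C,H}=r_N(1\pm\delta)$. Then $r\simeq r_N(1+\delta\tanh\kappa_Hr_*)$, which gives

$$\frac{1-\tau}{1+\tau}\simeq\frac{2\delta}3,\qquad\eta\simeq\frac{\alpha}{2r_N^2\delta}\,\frac{r_C-b}{b-r_H}.$$

With $S_N=\pi r_N^2/G_N$, the island crosses the horizon at

$$\frac{r_C-r_H}{r_N}=\left(\frac{3Q}{4S_N}\,\frac{r_C-b}{b-r_H}\right)^{1/3}.\tag{29}$$

It is outside for smaller gaps and inside for larger ones. At the crossing, $\eta\sim(Q/S_N)^{2/3}$, so the approximations above hold.

## 4 INFORMATION PARADOX IN THE WHOLE SPACETIME

For the spacetime without membranes, [5] suggested using a black hole island and a cosmological island together. The theorems of Section 3.1 apply to each component separately, so the second island is excluded.

We therefore compare the two saddles of Section 3.2. At the island saddle, the terms linear in $t$ cancel between the Weyl factors and the logarithms. Its entropy is $2S_H(t)$, up to terms of order $Q$ times a logarithm.

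For the empty island, (13) and (24) give $dS=-4\,dS_H/(1-\tau)$. Using (2), this integrates in closed form. For a black hole that starts at $x=x_0$,

$$S(\mathcal R)=2S_{\rm dS}\min\left\{2\big[F(x_0)-F(x)\big],\ \frac{x^2}{1+x+x^2}\right\},\qquad F(x)=\operatorname{artanh}x-\frac{x}{1+x+x^2}.\tag{30}$$

As $x$ decreases, the first entry rises from zero and the second falls, so there is a single Page transition. For a small black hole it occurs at $S_H=\frac23S_H(0)$.

Near the Nariai limit, it occurs when the gap $r_C-r_H$ has grown by a factor $e^{1/3}$. A black hole that starts well below the gap (29), but still with $\eta\ll1$, therefore passes its Page time with the island outside the horizon. The island moves inside later.

## 5 CONCLUSION

We have shown that the cosmological island does not exist in spherically reduced gravity coupled to a CFT. The result holds for every smooth state and radiation region, with the semiclassical backreaction treated exactly. The edges of an island cannot reach de Sitter infinity. If they close beyond the Nariai radius, the island holds only a microscopic entropy and its endpoints are spatial maxima. The island rule thus gives no plateau at $2S_C$.

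The black hole island exists without membranes. Its position is given by (27), and (28) decides on which side of the horizon it lies. These formulas and the Page curve (30) are perturbative in the backreaction, and we have not classified islands with several components inside the black hole.

Like the model of [5], ours neglects greybody factors and nonspherical surfaces. Extending Theorem 2 to the full four-dimensional field theory remains open.
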